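\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title{A short proof of the Arrhenius law for $p$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Le~Peutrec, Nier and Viterbo proved that, for a potential with finitely many critical values, the exponential rates of the small eigenvalues of the Witten Laplacian on $p$-forms are twice the lengths of the bars of persistent cohomology. We derive this from the min-max principle and the open mapping theorem, with no semiclassical estimate. The proof includes the version with boundary conditions, and their conjecture for arbitrary Lipschitz potentials follows. Their global quasimodes are then obtained by a direct construction.
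\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

The Arrhenius law says that, at low temperature $h$, the logarithm of the lifetime of a metastable state is proportional to an energy barrier divided by $h$. For a diffusion in a potential $2f$, the inverse lifetimes are, up to a change of time scale, the small eigenvalues of the Witten Laplacian on functions. See \cite{HKS} for a logarithmic estimate and \cite{HKN} for accurate asymptotics.

The operator of Witten \cite{Wit} acts on forms of every degree. For a Morse function, Helffer and Sj\"ostrand \cite{HeSj} showed that its low eigenvalues are exponentially small. Le~Peutrec, Nier and Viterbo \cite{LNV1} computed them for generic Morse functions, using Barannikov's pairing of critical values \cite{Bar}. In \cite{LNV2} they identified the exponential rates with the help of the bar code of $f$, assuming essentially that $f$ has finitely many critical values, and they conjectured the same law for every Lipschitz function. Their proof, the only one we know in that generality, constructs global quasimodes by induction on the number of critical values. It relies on Agmon estimates, resolvent estimates and a perturbation theory for singular values.

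We proceed in the opposite order. The eigenvalues are estimated first, by means of inequalities in which $h$ does not appear. Once the spectrum is known, the quasimodes can be constructed one level at a time, independently of each other.

\subsection{General assumptions and notations}

\noindent\textbf{The manifold and the potential:}
$M$ is a compact Riemannian manifold without boundary, orientable or not. Forms are complex valued and $\|\cdot\|$ is the $L^2$-norm. We write $f^t=\{f<t\}$, $f^{\le t}=\{f\le t\}$ and $f_s^t=\{s<f<t\}$.

\begin{hyp}\label{hyp:lip}
The function $f:M\to\R$ is Lipschitz, and there is a finite set $\cC\subset\R$ such that every point outside $f^{-1}(\cC)$ has a chart $(x^1,x')$ in which, for some $C>0$,
\[
|x^1-y^1|\le C\,|f(x^1,x')-f(y^1,x')|\,.
\]
\end{hyp}

This is Hypothesis~1.6 of \cite{LNV2}. It contains their Hypothesis~1.2, which we call the \emph{smooth case}: $f$ is Lipschitz, and smooth with $\nabla f\neq0$ outside $f^{-1}(\cC)$. Levels in $\cC$ are called critical and the others regular. The levels $\pm\infty$ are allowed, and can always be replaced by large finite ones.

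\medskip
\noindent\textbf{Witten Laplacian:}
For regular levels $s<t$, set
\[
D^p(s,t)=\{u\in L^2(f^t;\Lambda^pT^*M)\,:\ du\in L^2(f^t),\ u=0\text{ on }f^s\}\,.
\]
These spaces form a complex, with cocycles $Z^p(s,t)$ and cohomology $H^p(s,t)$. They are stable under multiplication by Lipschitz functions. In $L^2(f_s^t)$ we consider the closed operator $d_{f,h}=e^{-f/h}(hd)e^{f/h}$ with domain $D(s,t)$, its adjoint $d_{f,h}^*$, and
\[
\Delta_{[s,t]}=d_{f,h}^*d_{f,h}+d_{f,h}d_{f,h}^*\,,\quad\text{with quadratic form}\quad Q(\omega)=\|d_{f,h}\omega\|^2+\|d_{f,h}^*\omega\|^2\,.
\]
If a form and its differential are in $L^2(f_s^t)$, its extension by zero belongs to $D(s,t)$ exactly when its weak tangential trace on $\{f=s\}$ vanishes. Hence $\Delta_{[s,t]}$ is the operator $\Delta_{f,f^{-1}([s,t]),h}$ of \cite{LNV2}, of Dirichlet type at the level $s$ and of Neumann type at the level $t$. For $s=-\infty$ and $t=+\infty$ it is the Witten Laplacian of $M$, which is defined for every Lipschitz $f$.

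\medskip
\noindent\textbf{Bar code:}
The spaces $H^p(f^{\le t};\C)$, $t$ regular, are finite dimensional and change only when $t$ crosses $\cC$ (Appendix~\ref{app:lip}). With the restriction maps, they form a finite chain of linear maps, and such a chain is a direct sum of intervals. Explicitly, there are finitely many \emph{bars} $[a_\alpha,b_\alpha[$ of degree $p$, with $a_\alpha\in\cC$ and $b_\alpha\in\cC\cup\{+\infty\}$, and classes $\xi_\alpha(t)$ defined for regular $t<b_\alpha$ and compatible with restriction, such that
\begin{equation}\label{eq:bars}
\xi_\alpha(t)=0\ \text{ for }t<a_\alpha\,,\qquad (\xi_\alpha(t))_{a_\alpha<t<b_\alpha}\ \text{ is a basis of }H^p(f^{\le t};\C)\,.
\end{equation}
An \emph{endpoint} is a pair $j=(\alpha,c_j)$ with $c_j=a_\alpha$ or $c_j=b_\alpha<+\infty$. It has degree $p$ in the first case and $p+1$ in the second. The endpoints with $s<c_j<t$ form the graded set
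\[
\cJ(s,t)=\cX(s,t)\sqcup\cY(s,t)\sqcup\cZ(s,t)\,.
\]
Here $\cX$ and $\cY$ consist of the lower and upper endpoints of the bars with $s<a_\alpha<b_\alpha<t$, and $\cZ$ of the remaining endpoints.

\medskip
\noindent\textbf{Exponential scales:}
$F=\tO(G)$ means that, for every $\eps>0$, $|F(h)|\le e^{\eps/h}|G(h)|$ when $h$ is small enough. A constant $C$ may depend on $f$, on the levels and on $\eps$. It never depends on $h$ or on the form being estimated.

\subsection{Simple results}

\begin{thm}\label{th:main}
Assume Hypothesis~\ref{hyp:lip} and let $-\infty\le a<b\le+\infty$ be regular. For every small enough $\eps>0$ there is $h_\eps>0$ such that, for $h\in\,]0,h_\eps[$, the eigenvalues of $\Delta^{(p)}_{[a,b]}$ in $[0,e^{-\eps/h}]$, counted with multiplicity, can be labelled $\lambda_j(h)$, $j=(\alpha,c_j)\in\cJ^{(p)}(a,b)$, with
\[
\lambda_j(h)=0\ \text{ if }j\in\cZ^{(p)}(a,b)\,,\qquad
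\lim_{h\to0}-h\log\lambda_j(h)=2(b_\alpha-a_\alpha)\ \text{ otherwise.}
\]
\end{thm}

For $a=-\infty$ and $b=+\infty$ this gives Theorem~1.7 of \cite{LNV2}. In general it is their Theorem~7.1, without the decay assumption made there for Lipschitz potentials. Their Theorem~6.3 has three parts. Part~a) is contained in Theorem~\ref{th:sing} below, and parts~b) and~c), on quasimodes, are Theorem~\ref{th:quasi}.

\begin{cor}\label{cor:lip}
Let $f$ be any Lipschitz function on $M$, and let $\lambda_1(h)\le\lambda_2(h)\le\dots$ be the eigenvalues of its Witten Laplacian on $p$-forms. Let $L_1\ge L_2\ge\dots$ list the lengths of the bars of degree $p$ and of the finite bars of degree $p-1$, followed by zeros if the list is finite. Then $\lambda_k(h)=0$ if $L_k=+\infty$, and otherwise
\[
\lim_{h\to0}-h\log\min(\lambda_k(h),1)=2L_k\,.
\]
\end{cor}

In particular, for $\ell>0$, for $\eps$ small and then $h$ small, the eigenvalues below $e^{-2(\ell+\eps)/h}$ correspond to the lengths $L_k>\ell$. This is the Main Conjecture of \cite{LNV2}.

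\subsection{Strategy and outline of the article}

\begin{itemize}
\item Section~\ref{sec:complex} represents the bars by differential forms, in a de~Rham version of Barannikov's normal form \cite{Bar}. It also records two consequences of the open mapping theorem.

\item Section~\ref{sec:sing} is the heart of the proof. Following \cite{HKN,LNV2}, we study the singular values of $d_{f,h}$. We use a min-max formula which involves only $d$ and a weighted norm. It goes back to Cheeger and Dodziuk \cite{Dod} and is given for Witten Laplacians in \cite{Jam}. The main point is that, modulo closed forms and the bars longer than $\ell$, the norm of $u$ on $f^t$ is controlled by the norm of $du$ on $f^{t+\ell+2\eps}$, \emph{for all the levels $t$ of a finite grid at once}. The weight $e^{-f/h}$ turns this shift of levels into a factor close to $e^{\ell/h}$.

Lower bounds obtained by gluing local primitives are due to McGowan \cite{McG}. The unweighted Poincar\'e inequality on a single slab already gives the rough bound of \cite[Proposition~4.5]{LNV2}. An algebraic link between bars and singular values was found in \cite{UsZh}.

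\item Section~\ref{sec:cor} deduces Theorem~\ref{th:main} and Corollary~\ref{cor:lip}.

\item Section~\ref{sec:quasi} constructs the quasimodes. The idea of building them on the kernels of local Witten Laplacians, and of testing against those kernels, comes from \cite{LNV2}. This is the only place where a decay estimate is needed.

\item The appendices contain standard material on Lipschitz domains and on Agmon's estimate. No result of \cite{LNV1} or \cite{LNV2} is used.
\end{itemize}

\section{Sublevel complexes}\label{sec:complex}

We assume Hypothesis~\ref{hyp:lip} and fix regular levels $a<b$, which we take finite. The following classical facts are justified in Appendix~\ref{app:lip}.

\begin{prop}\label{pr:facts}
Let $s<t\le t'$ be regular.
\begin{description}
\item[i)] The restriction $D(s,t')\to D(s,t)$ is onto.
\item[ii)] $H^p(-\infty,t)\simeq H^p(f^{\le t};\C)$, compatibly with restrictions.
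\item[iii)] $\Delta_{[s,t]}$ has a compact resolvent.
\end{description}
\end{prop}

\subsection{Forms associated with the bars}

Let $\eps>0$ be such that distinct points of $\cC\cup\{a,b\}$ are more than $2\eps$ apart. Call a level $t$ \emph{$\eps$-regular} if $\dist(t,\cC)\ge\eps$. The levels $a$, $b$ and $c\pm\eps$, $c\in\cC$, are $\eps$-regular.

For each bar $\alpha$, represent $\xi_\alpha(b_\alpha-\eps)$ by a closed form on $f^{b_\alpha-\eps}$ (on $M$ if the bar is infinite). By \eqref{eq:bars} this form equals some $d\theta$ on $f^{a_\alpha-\eps}$. Extend both the form and $\theta$ to $M$, and subtract $d\theta$. We obtain $x_\alpha\in D(-\infty,+\infty)$, which represents $\xi_\alpha(t)$ for regular $t\le b_\alpha-\eps$ and satisfies
\begin{equation}\label{eq:x}
x_\alpha=0\ \text{ on }f^{a_\alpha-\eps}\,,\qquad dx_\alpha=0\ \text{ on }f^{b_\alpha-\eps}\,.
\end{equation}
Set $e_j=x_\alpha$ if $j$ is the lower endpoint of $\alpha$, and $e_j=dx_\alpha$ if it is the upper one. In both cases $e_j$ has the degree of $j$ and vanishes on $f^{c_j-\eps}$.

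\begin{lem}\label{le:basis}
If $s<t$ are $\eps$-regular, the classes $[e_j]$, $j\in\cZ^{(p)}(s,t)$, form a basis of $H^p(s,t)$.
\end{lem}

\begin{proof}
The sequence $0\to D(s,t)\to D(-\infty,t)\to D(-\infty,s)\to0$ is exact. Writing $r^p$ for the restriction $H^p(-\infty,t)\to H^p(-\infty,s)$, we get the exact sequence
\[
0\to\operatorname{coker}r^{p-1}\to H^p(s,t)\to\ker r^p\to0\,.
\]
By \eqref{eq:bars}, $\ker r^p$ has the basis $\xi_\alpha(t)$, $s<a_\alpha<t<b_\alpha$, and these classes lift to $[x_\alpha]$. Likewise $\operatorname{coker}r^{p-1}$ has the basis $\xi_\alpha(s)$, $a_\alpha<s<b_\alpha<t$, and the connecting map sends these classes to $[dx_\alpha]$.
\end{proof}

Any given regular levels are $\eps$-regular for small $\eps$. Therefore $H(s,t)$ is always finite dimensional, and $H(s,t')\to H(s,t)$ is bijective when $[t,t']\cap\cC=\emptyset$.

\subsection{Consequences of the open mapping theorem}

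\begin{lem}\label{le:open}
Let $s<t\le t'$ be regular.
\begin{description}
\item[i)] $dD^{p-1}(s,t)$ is closed in $L^2$, so that the class of a closed form depends continuously on the form. For every $u\in D^p(s,t)$ there is $w\in Z^p(s,t)$ with $\|u-w\|\le C\|du\|$.
\item[ii)] Let $V\subset D^p(s,t')$ be a subspace which contains $dD^{p-1}(s,t')$ with finite codimension. Every $v\in V|_{f^t}$ has an extension $Ev\in V$ with $\|Ev\|_{L^2(f^{t'})}\le C\|v\|_{L^2(f^t)}$.
\end{description}
\end{lem}

\begin{proof}
\textbf{i)} In each degree, $d:D(s,t)\to Z(s,t)$ is bounded for the graph norm and has a finite dimensional cokernel. Its range is therefore closed. By the open mapping theorem, $du$ has a primitive $u'$ with $\|u'\|\le C\|du\|$. Take $w=u-u'$.

\textbf{ii)} By Proposition~\ref{pr:facts}-i), $V|_{f^t}$ contains $dD^{p-1}(s,t)$ with finite codimension. Hence $V$ and $V|_{f^t}$ are both closed in $L^2$, and the open mapping theorem applies to the restriction $V\to V|_{f^t}$.
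\end{proof}

\section{Singular values}\label{sec:sing}

\subsection{Notations and main result}

Fix $p$, and write $D=D^p(a,b)$ and $Z=Z^p(a,b)$. Let $\mu_1\le\mu_2\le\dots$ be the non zero singular values of $d_{f,h}$ on $D$. Set $N_h(u)=\|e^{-f/h}u\|$, and let $\dist_h$ be the distance for this norm. Multiplication by $e^{f/h}$ transforms $d_{f,h}$ into $hd$ and $\|\cdot\|$ into $N_h$. The min-max principle on the orthogonal complement of the kernel thus reads
\begin{equation}\label{eq:minmax}
\mu_k=h\ \min_{\substack{Z\subset V\subset D\\ \dim V/Z=k}}\ \max_{u\in V\setminus Z}\ \frac{N_h(du)}{\dist_h(u,Z)}\,,
\end{equation}
with $\mu_k=+\infty$ if there is no such $V$. Number the bars of degree $p$ with both endpoints in $]a,b[$ as $[a_i,b_i[$, $1\le i\le K$, so that their lengths satisfy $\ell_1\ge\dots\ge\ell_K$. Set $\ell_{K+1}=0$.

\begin{thm}\label{th:sing}
For every small $\eps>0$ there is $C>0$ such that, for all $h>0$,
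\begin{align}
\mu_k&\le C\,h\,e^{-(\ell_k-2\eps)/h}&&\text{for }1\le k\le K\,,\label{eq:upper}\\
\mu_k&\ge C^{-1}h\,e^{-(\ell_k+4\eps)/h}&&\text{for }1\le k\le K+1\,.\label{eq:lower}
\end{align}
\end{thm}

Both bounds use the spaces $V_k=Z+\Span(x_1,\dots,x_k)$, where the $x_i$ are the forms \eqref{eq:x} restricted to $f^b$. For $t\in\R$ we write $\|u\|_t=\|u\|_{L^2(f^t\cap f^b)}$, so that
\begin{equation}\label{eq:weight}
\|u\|_t\le e^{t/h}N_h(u)\,.
\end{equation}

\subsection{Upper bound}

We claim that every $u=z+\sum_{i\le K}\nu_ix_i$, with $z\in Z$, satisfies
\begin{equation}\label{eq:coef}
|\nu_i|\le C\|u\|_{a_i+\eps}\qquad\text{for }1\le i\le K\,.
\end{equation}
Let $c\in\cC\cap\,]a,b[$ and assume this for $a_i<c$. On $f^{c+\eps}$ we have
\[
u-\sum_{a_i<c}\nu_ix_i=z+\sum_{a_i=c}\nu_ix_i\,.
\]
The left-hand side has norm at most $C\|u\|_{c+\eps}$, and the right-hand side is closed. By Lemma~\ref{le:basis}, $z$ is cohomologous to a combination of the $e_j$, $j\in\cZ(a,b)$. So the $\nu_i$ with $a_i=c$ are among the coordinates of the class of the right-hand side in the basis of $H^p(a,c+\eps)$. Lemma~\ref{le:open}-i) gives \eqref{eq:coef} for $a_i=c$, and the claim follows.

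In particular $\dim V_k/Z=k$. For $u\in V_k$, the relations \eqref{eq:x}, \eqref{eq:coef} and \eqref{eq:weight} give
\[
N_h(du)\le C\sum_{i\le k}|\nu_i|\,e^{-(b_i-\eps)/h}\le C\,e^{-(\ell_k-2\eps)/h}N_h(u)\,.
\]
Adding an element of $Z$ to $u$ does not change $du$, so $N_h(u)$ can be replaced by $\dist_h(u,Z)$. Now \eqref{eq:upper} follows from \eqref{eq:minmax}.

\subsection{Lower bound}

Let $1\le k\le K+1$, $V=V_{k-1}$, $\ell=\ell_k$ and $u\in D$. Choose $\eps$-regular levels $a=t_0<t_1<\dots<t_n=b$ with $t_m-t_{m-1}\le2\eps$.

\medskip
\noindent\textbf{Step 1: one level.} For each $m\ge1$ there is $v_m\in V$ such that
\begin{equation}\label{eq:one}
\|u-v_m\|_{t_m}\le C\|du\|_{t_m+\ell+2\eps}\,.
\end{equation}
Indeed, let $s$ be the smallest $\eps$-regular level with $s\ge\min(t_m+\ell,b)$. Then $t_m\le s\le b$ and $s\le t_m+\ell+2\eps$. Lemma~\ref{le:open}-i) gives $w\in Z^p(a,s)$ with $\|u-w\|_s\le C\|du\|_s$. By Lemma~\ref{le:basis}, $w$ is the sum of an exact form and of a combination of the $e_j$, $j\in\cZ(a,s)$. The exact form extends to an element of $Z$, and so do the $e_j$ with $j\in\cZ(a,b)$. The remaining $e_j$ are the $x_i$ with $a_i<s<b_i$. Thus, for some $z\in Z$,
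\[
w=z+\sum_{a_i<s<b_i}\nu_ix_i\qquad\text{on }f^s\,.
\]
If an index $i\ge k$ occurs in this sum, then $s<b$, hence $s\ge t_m+\ell$ and
\[
a_i\ge b_i-\ell>s-\ell\ge t_m\,.
\]
Since $t_m$ is $\eps$-regular, $x_i$ vanishes on $f^{t_m}$. Dropping these terms leaves an element $v_m$ of $V$ which equals $w$ on $f^{t_m}$. This proves \eqref{eq:one}.

\medskip
\noindent\textbf{Step 2: all the levels at once.} For $1\le m<n$, Lemma~\ref{le:open}-ii) provides $r_m\in V$, equal to $v_m-v_{m+1}$ on $f^{t_m}$, with
\[
\|r_m\|\le C\|v_m-v_{m+1}\|_{t_m}\le C\|du\|_{t_{m+1}+\ell+2\eps}\,.
\]
Set $v=v_n+r_1+\dots+r_{n-1}\in V$. On $f^{t_m}$ the sum $r_m+\dots+r_{n-1}$ telescopes to $v_m-v_n$, so that $v=v_m+r_1+\dots+r_{m-1}$ there. Therefore
\[
\|u-v\|_{t_m}\le C\|du\|_{t_m+\ell+2\eps}\qquad\text{for }1\le m\le n\,.
\]

\noindent\textbf{Step 3: the weight.} Split $f_a^b$ into the slabs $\{t_{m-1}\le f<t_m\}$. Step~2 and \eqref{eq:weight} give
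\[
\dist_h(u,V)\le N_h(u-v)\le\sum_{m=1}^ne^{-(t_m-2\eps)/h}\|u-v\|_{t_m}\le C\,e^{(\ell+4\eps)/h}N_h(du)\,.
\]
Since $\dim V/Z=k-1$, every space competing in \eqref{eq:minmax} contains some $u\ne0$ which is $N_h$-orthogonal to $V$. For this $u$ we have $\dist_h(u,Z)=\dist_h(u,V)$. This proves \eqref{eq:lower}, and with it Theorem~\ref{th:sing}.\qed

\section{Corollaries of Theorem~\ref{th:sing}}\label{sec:cor}

\subsection{Spectral results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By the Hodge decomposition, $\ker\Delta^{(p)}_{[a,b]}$ is isomorphic to $H^p(a,b)$, which has dimension $\sharp\cZ^{(p)}(a,b)$ by Lemma~\ref{le:basis}. The non zero eigenvalues are the squares of the non zero singular values of $d_{f,h}$ in degrees $p$ and $p-1$. Apply Theorem~\ref{th:sing} in these two degrees, with $\eps$ arbitrarily small. It gives one eigenvalue with the stated rate for each element of $\cX^{(p)}(a,b)$ and of $\cY^{(p)}(a,b)$. The case $k=K+1$ shows that, for every $\eps>0$, all the other eigenvalues exceed $e^{-\eps/h}$ when $h$ is small.
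\end{proof}

Let $\Pi$ be the spectral projection of $\Delta_{[a,b]}$ associated with the eigenvalues $\lambda_j(h)$, $j\in\cJ(a,b)$. The last sentence of the proof implies that, uniformly on the form domain,
\begin{equation}\label{eq:gap}
\|(1-\Pi)\omega\|^2\le\tO(1)\,Q(\omega)\,.
\end{equation}

\subsection{Stability and general Lipschitz functions}

We use the stability theorem of persistence \cite{CEH}, in the form given in \cite{CSGO}. Every continuous function on $M$ has a bar code, with finitely many bars longer than any given positive number. In each degree, the bottleneck distance between the bar codes of $f$ and $g$ is at most $r=\|f-g\|_{C^0}$. In particular, the number of infinite bars of degree $p$ is always the Betti number of $M$, and the finite terms of the lists in Corollary~\ref{cor:lip} satisfy $|L_k(f)-L_k(g)|\le2r$.

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
On the whole of $M$, the spaces $D$ and $Z$ and the dimension of the kernel do not depend on the potential, and \eqref{eq:minmax} holds for every Lipschitz function. Replacing $f$ by $g$ changes $N_h$ by a factor between $e^{-r/h}$ and $e^{r/h}$. Hence
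\[
e^{-4r/h}\lambda_k(g;h)\le\lambda_k(f;h)\le e^{4r/h}\lambda_k(g;h)\,.
\]
When $g$ is a Morse function, the corollary holds for $g$ by Theorem~\ref{th:main}. So, if $L_k(f)$ is finite, every limit point of $-h\log\min(\lambda_k(f;h),1)$ lies within $8r$ of $2L_k(f)$. Since Morse functions are dense in $C^0(M)$, $r$ is arbitrarily small.
\end{proof}

\section{Global quasimodes}\label{sec:quasi}

\subsection{Assumptions, notations and result}

In this section we add the following assumption to Hypothesis~\ref{hyp:lip}.

\begin{hyp}\label{hyp:decay}
Whenever $s<t$ are regular and $]s,t[\,\cap\,\cC=\{c\}$, the estimate $\|e^{|f-c|/h}\psi\|=\tO(1)\|\psi\|$ holds uniformly for $\psi\in\ker\Delta_{[s,t]}$.
\end{hyp}

It always holds in the smooth case (Appendix~\ref{app:agmon}). Outside that case, Theorem~6.3 of \cite{LNV2} assumes their Hypothesis~2.16, of which it is a particular case. Our assumptions therefore cover theirs.

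Fix $\eta>0$ such that distinct points of $\cC$ are more than $2\eta$ apart. Fix $\chi\in C^\infty(\R;[0,1])$, equal to $1$ on $]-\infty,-2]$ and supported in $]-\infty,-1[$. Set $\chi_{c,\delta}=\chi((f-c)/\delta)$ and $\chi_{+\infty,\delta}=1$. For $j=(\alpha,c_j)\in\cJ(a,b)$, let $c_j'=b_\alpha$ if $j\in\cX(a,b)$, and $c_j'=+\infty$ otherwise. Given $\delta_1>0$, we write $\|\omega\|_W=\|\omega\|+\|d\omega\|+\|d^*\omega\|$, computed in the open set obtained by removing from $f_a^b$ the levels $c\pm\delta_1$, $c\in\cC\cap\,]a,b[$.

\begin{thm}\label{th:quasi}
Let $\delta_1\in\,]0,\eta/8]$. For small $h$ there are $\gamma(h)>0$, tending to $0$ with $h$, and forms $\varphi_j\in D^p(a,b)$, $j\in\cJ^{(p)}(a,b)$, $0\le p\le\dim M$, with the following properties.
\begin{description}
\item[i)] $\varphi_j$ is supported in $\{c_j-\delta_1\le f\le c_j'-\gamma(h)/2\}$, it solves $d_{f,h}\varphi_j=0$ where $f\le c_j'-\gamma(h)$, and $\|e^{|f-c_j|/h}\varphi_j\|_W=\tO(1)$.
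\item[ii)] $\langle\varphi_j,\varphi_k\rangle=\delta_{jk}+\tO(e^{-\delta_1/h})$, and the orthogonal projection $\Pi_\cV$ on $\cV=\Span(\varphi_j)$ satisfies $\|\Pi_\cV-\Pi\|=\tO(e^{-\delta_1/h})$.
\item[iii)] For $\delta_2\in\,]0,\eta/8]$, define $T$ on $\cV$ by $T\varphi_j=\chi_{c_j',\delta_2}\varphi_j$. Then $d_{f,h}T=C^h\,\Pi\,d_{f,h}T$ for an operator $C^h$ of norm $\tO(e^{2\delta_2/h})$.
\end{description}
\end{thm}

\subsection{Local problems}

If $\psi\in\ker\Delta_{[s,t]}$ and $\rho$ is a real Lipschitz function, then $\rho\psi$ belongs to the form domain, with $d_{f,h}(\rho\psi)=h\,d\rho\wedge\psi$ and $d^*_{f,h}(\rho\psi)=-h\,\ii_{\nabla\rho}\psi$. Thus
\begin{equation}\label{eq:ims}
Q(\rho\psi)=h^2\,\big\||\nabla\rho|\,\psi\big\|^2\,.
\end{equation}

For $c\in\cC\cap\,]a,b[$ and $\delta\in\,]0,\eta]$, take $[s,t]=[c-\delta,c+\delta]\cap[a,b]$. Let $H_{c,\delta}=H(s,t)$, with any fixed norm. Let $G_{c,\delta}=\ker\Delta_{[s,t]}$, viewed in $L^2(f_a^b)$ after extension by zero. For $u\in Z(s,t)$, denote by $\Psi_{c,\delta}[u]$ the orthogonal projection of $e^{-(f-c)/h}u$ on $G_{c,\delta}$. By the Hodge decomposition, $\Psi_{c,\delta}:H_{c,\delta}\to G_{c,\delta}$ is an isomorphism, and $\Psi_{c,\delta}[u]$ is the element of least norm among the forms $e^{-(f-c)/h}u'$ with $[u']=[u]$.

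\begin{lem}\label{le:local}
The norms of $\Psi_{c,\delta}$ and of its inverse are $\tO(1)$. Moreover, uniformly for $\psi\in G_{c,\delta}$,
\[
\|(1-\Pi)\psi\|=\tO(e^{-\delta/h})\|\psi\|\,.
\]
\end{lem}

\begin{proof}
Let $\eps>0$ be small. By Lemma~\ref{le:basis}, $H(s,t)$ has a basis represented by forms vanishing on $f^{c-\eps}$. Hence $\|\Psi_{c,\delta}\|\le Ce^{\eps/h}$. The restriction $H(s,t)\to H(s,c+\eps)$ is bijective, so Lemma~\ref{le:open}-i) bounds the norm of a class $[u']$ by
\[
C\|u'\|_{c+\eps}\le Ce^{\eps/h}\|e^{-(f-c)/h}u'\|\,.
\]
Hence $\|\Psi_{c,\delta}^{-1}\|\le Ce^{\eps/h}$.

Take a Lipschitz function $0\le\rho\le1$, equal to $1$ where $|f-c|\le\delta-2h$ and to $0$ where $|f-c|\ge\delta-h$, with $|\nabla\rho|\le C/h$. It vanishes near the levels $c\pm\delta$, so $\rho\psi$ is also in the form domain of $\Delta_{[a,b]}$. By \eqref{eq:ims} and Hypothesis~\ref{hyp:decay}, both $\|\psi-\rho\psi\|$ and $Q(\rho\psi)^{1/2}$ are $\tO(e^{-\delta/h})\|\psi\|$. We conclude with \eqref{eq:gap}.
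\end{proof}

\subsection{Construction of the family $(\varphi_j)$}

Fix the forms $e_j$ of Section~\ref{sec:complex} for one small $\eps\le\delta_1$. Let $c\in\cC\cap\,]a,b[$ and $[c^-,c^+]=[c-\delta_1,c+\delta_1]\cap[a,b]$. We treat together the endpoints of a given degree with $c_j=c$.

\medskip
\noindent\textbf{Step 1: orthonormalization.} By Lemma~\ref{le:basis}, the classes $[e_j]$ form a basis of $H_{c,\delta_1}$ in this degree. Order them so that $c_j'$ is non increasing, and apply the Gram--Schmidt process to the $\Psi_{c,\delta_1}[e_j]$. This gives orthonormal forms
\[
\psi_j=\Psi_{c,\delta_1}[\tilde e_j]\,,\qquad\tilde e_j=\sum_{k\le j}m_{jk}e_k\,.
\]
By Lemma~\ref{le:local}, the triangular matrix $(m_{jk})$ and its inverse are $\tO(1)$. Because of the chosen order, $\tilde e_j$ is closed on $f^{c_j'-\eta}\cap f^b$.

\medskip
\noindent\textbf{Step 2: extension.} The form $e^{(f-c)/h}\psi_j-\tilde e_j$ is exact in $D(c^-,c^+)$, and its norm is $\tO(1)$ by Hypothesis~\ref{hyp:decay}. By Lemma~\ref{le:open}-ii) it extends to an exact form in $D(c^-,b)$, of norm $\tO(1)$. Add $\tilde e_j$ and call the result $u_j$.

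If $j\in\cX(a,b)$, keep $u_j$ only on $f^{c_j'-\eta}$. For $0<\gamma\le\eta$, the restriction
\[
Z(c^-,c_j'-\gamma/2)\to Z(c^-,c_j'-\eta)
\]
is onto, since it is onto on classes and on exact forms. So Lemma~\ref{le:open}-ii) extends $u_j$ to a closed form on $f^{c_j'-\gamma/2}$, and multiplies its norm by at most some $C_\gamma$ independent of $h$ and $j$. We let $\gamma=\gamma(h)$ tend to $0$ so slowly that $C_{\gamma(h)}+1/\gamma(h)\le1/h$.

In all cases $u_j\in Z(c^-,s_j)$ with $s_j=\min(b,c_j'-\gamma/2)$. Finally, subtract from $u_j$ its orthogonal projection on the $L^2$-closure of $d\,C_0^\infty(f_{c^+}^{s_j})$. That projection vanishes on $f^{c^+}$ and is exact by Lemma~\ref{le:open}-i). We now have
\begin{equation}\label{eq:uj}
du_j=0\,,\quad\|u_j\|=\tO(1)\,,\quad u_j=e^{(f-c)/h}\psi_j\ \text{ on }f^{c^+}\,,\quad d^*u_j=0\ \text{ on }f_{c^+}^{s_j}\,,
\end{equation}
and, if $j\in\cX(a,b)$,
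\begin{equation}\label{eq:class}
[u_j]=[\tilde e_j]\quad\text{in }H(a,c_j'-\eta)\,.
\end{equation}
The quasimode is
\[
\varphi_j=\chi_{c_j',\gamma/2}\ e^{-(f-c_j)/h}\,u_j\,.
\]

\subsection{Proof of Theorem~\ref{th:quasi}}

\noindent\textbf{i)} The support condition and the equation follow from the construction. On $f_{c^-}^{c^+}$ we have $\varphi_j=\psi_j$, with $h\,d\psi_j=-df\wedge\psi_j$ and $h\,d^*\psi_j=-\ii_{\nabla f}\psi_j$. The $W$-estimate there follows from Hypothesis~\ref{hyp:decay}. Above the level $c^+$ we have $e^{|f-c_j|/h}\varphi_j=\chi_{c_j',\gamma/2}\,u_j$, and the estimate follows from \eqref{eq:uj} and $|\nabla\chi_{c_j',\gamma/2}|\le C/h$.

\medskip
\noindent\textbf{ii)} The whole family $(\psi_j)$ is orthonormal, since the slabs around different critical levels are disjoint. The difference $\varphi_j-\psi_j$ is supported in $\{f\ge c_j+\delta_1\}$, so its norm is $\tO(e^{-\delta_1/h})$ by \eqref{eq:uj}. This gives the scalar products. With Lemma~\ref{le:local} it also gives $\|(1-\Pi)\Pi_\cV\|=\tO(e^{-\delta_1/h})$. The two projections have the same finite rank $\sharp\cJ(a,b)$, so this norm equals $\|\Pi_\cV-\Pi\|$.

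\medskip
\noindent\textbf{iii)} Let $\varphi=\sum\nu_j\varphi_j$ and $\omega=d_{f,h}T\varphi$. It suffices to prove, uniformly in $\varphi$, that
\begin{equation}\label{eq:factor}
\|\omega\|\le\tO(e^{2\delta_2/h})\,\|\Pi\omega\|\,.
\end{equation}
Indeed $C^h$ is then defined by $\Pi\omega\mapsto\omega$, and by $0$ on the orthogonal complement of these vectors.

For $j\in\cX(a,b)$ set $\tau_j=\nu_je^{-(c_j'-c_j)/h}$. As soon as $\gamma(h)\le\delta_2$,
\[
\omega=h\sum_ce^{-(f-c)/h}w_c\,,\qquad w_c=\sum_{c_j'=c}\tau_j\,d(\chi_{c,\delta_2}u_j)\,,
\]
where $c$ runs over $\cC\cap\,]a,b[$. The form $w_c$ is closed and supported in $\{c-2\delta_2\le f\le c-\delta_2\}$. Hence \eqref{eq:uj} gives
\begin{equation}\label{eq:omega}
\|\omega\|\le\tO(e^{2\delta_2/h})\,|\tau|\,.
\end{equation}
When $c_j'=c$, applying the connecting map $H(a,c-\eta)\to H_{c,\eta}$ to \eqref{eq:class} gives
\[
[d(\chi_{c,\delta_2}u_j)]=[d\tilde e_j]=\sum_{k\le j,\ c_k'=c}m_{jk}\,[de_k]\,,
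\]
because $de_k$ vanishes on $f^{c+\eta}\cap f^b$ when $c_k'>c$. By Lemma~\ref{le:basis}, the classes $[de_k]$, for all $k\in\cX(a,b)$ with $c_k'=c$, are linearly independent. The coefficients which occur here form diagonal blocks of the triangular matrices of Step~1, and these blocks have $\tO(1)$ inverses. Therefore $|\tau|\le\tO(1)\sum_c\big|[w_c]\big|$.

Let $P$ be the orthogonal projection on the orthogonal sum $\bigoplus_cG_{c,\eta}$. Then $P\omega=h\sum_c\Psi_{c,\eta}[w_c]$. Lemma~\ref{le:local} gives $|\tau|\le\tO(1)\|P\omega\|$ and $\|P(1-\Pi)\|=\tO(e^{-\eta/h})$. With \eqref{eq:omega} we obtain
\[
|\tau|\le\tO(1)\,\|\Pi\omega\|+\tO(e^{(2\delta_2-\eta)/h})\,|\tau|\,.
\]
Since $2\delta_2<\eta$, the last term is absorbed by the left-hand side, and \eqref{eq:omega} yields \eqref{eq:factor}.\qed

\section{Broadening the scope}

\noindent\textbf{a) Subexponential factors.} The constants supplied by the open mapping theorem are not controlled as $\eps\to0$. Theorem~\ref{th:sing} therefore gives no prefactor. The prefactors computed in \cite[Section~9]{LNV2} require, besides the quasimodes, local information on $f$.

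\medskip
\noindent\textbf{b) Decay for Lipschitz potentials.} We do not know whether Hypothesis~\ref{hyp:lip} implies Hypothesis~\ref{hyp:decay}. That Lipschitz subanalytic functions satisfy both is a separate result \cite[Section~8.3]{LNV2}, which we have not reproved. The eigenvalue asymptotics no longer depend on this question.

\appendix

\section{Lipschitz sublevel sets}\label{app:lip}

In a small chart given by Hypothesis~\ref{hyp:lip}, we may assume that $f$ increases with $x^1$, and $x\mapsto(f(x),x')$ is bi-Lipschitz onto an open set. So, for regular $t$, the set $f^{\le t}$ is a compact Lipschitz manifold with boundary $\{f=t\}$, and its cohomology is finite dimensional.

If $[s,t]\cap\cC=\emptyset$, patching the fields $\partial_{x^1}$ gives a smooth vector field $X$ with $Xf\ge1$ almost everywhere near $f^{-1}([s,t])$. By Fubini's theorem and continuity, $f$ increases at rate at least $1$ along every trajectory there. The flow of $-X$, stopped at the level $s$, is a deformation retraction of $f^{\le t}$ onto $f^{\le s}$. Thus the cohomology changes only across $\cC$.

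Proposition~\ref{pr:facts} rests on three classical results.
\begin{itemize}
\item Pull-back by a bi-Lipschitz map preserves the condition $u,du\in L^2$ and commutes with $d$ (see \cite[Lemma~4.4]{BPS}).
\item On a bounded convex open subset of a Euclidean space, every closed $L^2$ form of positive degree has an $L^2$ primitive \cite{IwLu}.
\item On a relatively compact Lipschitz domain, the space of forms with $u,du,d^*u\in L^2$ and with vanishing tangential trace embeds compactly in $L^2$. The same holds with the normal trace \cite{Pic}; see also \cite{BPS}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{pr:facts}]
\textbf{i)} A partition of unity and the charts above reduce the problem to extending a form from a half-space, with $u,du\in L^2$. Pull-back by the reflection does this.

\textbf{ii)} To a relatively open set $U\subset f^{\le t}$, associate the forms $u$ on $U\cap f^t$ such that $u$ and $du$ are square integrable near every point of $U$. This is a complex of fine sheaves with global sections $D(-\infty,t)$. It resolves the constant sheaf $\C$, by the Poincar\'e lemma on balls and half-balls. It therefore computes $H^*(f^{\le t};\C)$. Restriction to a smaller regular sublevel set is a morphism of resolutions, so it induces the usual map in cohomology.

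\textbf{iii)} Since $d_{f,h}-hd$ is bounded, the form domain is that of the Hodge Laplacian with the same boundary conditions, with an equivalent norm. The two conditions are imposed on disjoint compact sets, and a cut-off separates them. Hence the form domain embeds compactly in $L^2$.
\end{proof}

\section{Agmon's estimate in the smooth case}\label{app:agmon}

We check Hypothesis~\ref{hyp:decay} in the smooth case by the usual argument \cite{HeSj,HeNi}. The boundary of $f_s^t$ is smooth. By Gaffney's inequality \cite{Sch}, the form domain consists of the $W^{1,2}$ forms whose tangential part vanishes on $\{f=s\}$ and whose normal part vanishes on $\{f=t\}$.

Let $0<\eps<1$, and let $\omega$ be such a form, supported in $\{|f-c|\ge\eps\}$. On this part of the slab, $X=\nabla f$ is smooth and $|X|$ is bounded from below. The outer normal $n$ equals $X/|X|$ on $\{f=t\}$ and $-X/|X|$ on $\{f=s\}$. The formulas of Green and Cartan give
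\begin{align*}
2\Real\big(\langle d\omega,df\wedge\omega\rangle+\langle d^*\omega,\ii_X\omega\rangle\big)
&=2\Real\langle\mathcal L_X\omega,\omega\rangle-2\Real\int_{\partial f_s^t}\langle\ii_X\omega,\ii_n\omega\rangle\\
&=\Big(\int_{f=t}-\int_{f=s}\Big)|X||\omega|^2+O(\|\omega\|^2)+2\int_{f=s}|X||\omega|^2\\
&\ge-C\|\omega\|^2\,.
\end{align*}
Expanding $Q$, we obtain for small $h$
\[
Q(\omega)\ge\big\||X|\omega\big\|^2-Ch\|\omega\|^2\ge(1-\eps/2)^2\,\big\||X|\omega\big\|^2\,.
\]
Apply this to $\omega=\rho\psi$, with $\psi\in\ker\Delta_{[s,t]}$ and $\rho=\big(e^{(1-\eps)|f-c|/h}-e^{\eps/h}\big)_+$. Since $h|\nabla\rho|\le(1-\eps)|X|(\rho+e^{\eps/h})$, the identity \eqref{eq:ims} gives
\[
(1-\eps/2)\,\big\||X|\rho\psi\big\|\le(1-\eps)\,\big\||X|\rho\psi\big\|+Ce^{\eps/h}\|\psi\|\,.
\]
Hence $\|e^{(1-\eps)|f-c|/h}\psi\|\le Ce^{\eps/h}\|\psi\|$. As $f$ is bounded and $\eps$ is arbitrary, Hypothesis~\ref{hyp:decay} holds.

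\end{document}
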